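\documentclass[preprint,amsmath,amssymb,aps]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Amplitude and Phase Persistence in Quantum Diffusion beyond the Linear Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time decay of the amplitude and phase persistence probabilities of a free particle on the $d$-dimensional cubic lattice, started from independent Gaussian amplitude and phase fluctuations. We do not linearize, so the wave function is not a Gaussian field. In $d=2$, the probability that the amplitude stays above a given level up to time $T$ is {\em not exponential}: it equals $\exp[-(\pi+o(1))T\ln\ln T/\ln T]$. The constant $\pi$ is independent of the level and of the noise, and comes from the van Hove singularity at the band center. In $d=1$ the logarithm of this probability is asymptotic to a multiple of $\sqrt T\ln T$, which we identify, and in $d\ge3$ the decay is exponential. Persistence {\em below} the mean amplitude is exponential in every dimension. For the phase, the logarithm is of order $\sqrt T\ln T$ in $d=1$, with an explicit constant, of order $T$ in $d=2$, and of order $T\ln T$ in $d\ge3$. All results are proved.
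\end{abstract}

\maketitle

\section{Introduction}

The persistence probability of a fluctuating field is the probability that its value at a given site stays on one side of a threshold up to time $T$ \cite{Bray}. For classical diffusion with random initial data it decays as a nontrivial power of $T$ \cite{Majumdar}. Ma, Malik and Korniss \cite{Ma} asked the same question for the amplitude and phase of a free quantum particle on a lattice. From simulations and from the linearized equations of motion, they concluded that both persistence probabilities are stretched exponentials in $d=1$ and exponentials in $d=2$ and $d=3$.

The linearized problem can be treated with the theory of stationary Gaussian processes \cite{Newell,Dembo}. For equal initial variances, the linearized fluctuations at one site form such a process, with spectral density of order $|\omega|^{d/2-1}$ near zero. The results of Feldheim, Feldheim and Nitzan \cite{FFN} then show that $-\ln P$ is of order $\sqrt T\ln T$ in $d=1$, of order $T$ in $d=2$, and at least of order $T\ln T$ in $d\ge3$. The exponent in $d=2$ exists by Ref.~\cite{FFM}. The constant in $d=1$ follows from recent work of Feldheim, Feldheim and Muirhead \cite{Muirhead}, which extends the entropic-repulsion theory of Ref.~\cite{BDZ}. That work also predicts, as an open problem, a repulsion height of order $\sqrt{\ln\ln T}$ for logarithmic spectral singularities at the origin. Repulsion from a ball has been studied for the planar vector Gaussian free field \cite{KS,Pei}.

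These results do not cover the model of Ref.~\cite{Ma} itself, for two reasons. First, its initial wave function is not Gaussian. Second, the amplitude stays large when the wave function avoids a disc, whereas linearization replaces the disc by a half-plane. A half-plane can be avoided only by a slow displacement. A disc can be avoided by circling it at any frequency.

In this paper we treat the model without linearization, at arbitrary fixed noise strength and in every dimension. As in Refs.~\cite{BDZ,Muirhead}, we balance the cost of a coherent displacement against the cost of suppressing the remaining noise. We derive both estimates for non-Gaussian data, and our upper bounds do not require the persistence event to be convex. The resulting amplitude laws differ from those of Ref.~\cite{Ma} and from those of the linearized theory.

\section{Framework and main result}

We work on $\mathbb Z^d$. Time is measured in units of $2m(\Delta x)^2/\hbar$, where $\Delta x$ is the lattice spacing, and $\psi$ in units of the uniform background amplitude. Then
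\begin{equation}
i\partial_t\psi=H\psi,\qquad (H\psi)(x)=\sum_{|y-x|=1}[\psi(x)-\psi(y)].
\end{equation}
The propagator $K_t=e^{-itH}\delta_0$ and the return amplitude are
\begin{equation}
K_t(x)=e^{-2idt}\prod_{j=1}^d i^{|x_j|}J_{|x_j|}(2t),\qquad
G(t)=K_t(0)=\int_0^{4d}e^{-i\omega t}\rho(\omega)\,d\omega,
\end{equation}
where $\rho$ is the density of states. Initial data $h$ produce the signal $Z_h(t)=\sum_xK_t(x)h_x$ at the origin. The group property gives
\begin{equation}
\sum_xK_t(x)\overline{K_s(x)}=G(t-s),\qquad \sum_xK_t(x)K_s(x)=G(t+s).
\end{equation}
We write $\|h\|^2=\sum_x|h_x|^2$ and $\|Z\|_T=\max_{0\le t\le T}|Z(t)|$. Averages are denoted by $\langle\ldots\rangle$. The letters $c,C$ denote positive constants independent of $T$, and $\gamma=(\gamma_x)$ denotes independent circular complex Gaussians with $\langle|\gamma_x|^2\rangle=1$.

\subsection*{Initial wave function and persistence probabilities}

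Following Ref.~\cite{Ma}, let $u_x$ and $\vartheta_x$ be independent centered Gaussians with variances $\sigma_u^2>0$ and $\sigma_\vartheta^2>0$, and put
\begin{equation}
\psi(x,0)=(1+u_x)e^{i\vartheta_x}=\mu+\xi_x,\qquad \mu=e^{-\sigma_\vartheta^2/2}.
\end{equation}
The $\xi_x$ are centered, and $\psi(0,t)=\mu+Z_\xi(t)$. The real and imaginary parts of $\xi_x$ have covariance matrix $\Sigma=\mathrm{diag}(v_1,v_2)$, with total variance
\begin{equation}
v=v_1+v_2=1+\sigma_u^2-e^{-\sigma_\vartheta^2}.
\end{equation}

Let $P_u^a(T)$ be the probability that $|\psi(0,t)|>r$ for all $t\in[0,T]$, where $r>0$ is fixed. Let $P_u^b(T)$ be the probability that $|\psi(0,t)|<r$ for all such $t$, where now $r>\mu$. Both cases include the background level $r=1$. Let $P_\vartheta(T)$ be the probability that the principal value of the phase stays in $(0,\pi)$, that is, $\im\psi(0,t)>0$. Negative phase is treated identically. Conditioning on the initial sign, as in Ref.~\cite{Ma}, changes these probabilities by constant factors only.

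Below, $\sim$ means that the ratio tends to one, and $\asymp$ that it stays between two positive constants.

\begin{theorem}\label{main}
As $T\to\infty$,
\begin{align}
-\ln P_u^a(T)&\ \begin{cases}
\sim \dfrac{\kappa_u v}{4\sigma_u^2}\sqrt T\ln T,& d=1,\\[6pt]
\sim \pi\,\dfrac{T\ln\ln T}{\ln T},& d=2,\\[6pt]
\asymp T,& d\ge3,\end{cases}\label{above}\\
-\ln P_u^b(T)&\ \asymp T\qquad\text{for every }d\ge1,\label{below}\\
-\ln P_\vartheta(T)&\ \begin{cases}
\sim \dfrac{\kappa_\vartheta v}{4\sigma_u^2}\sqrt T\ln T,& d=1,\\[6pt]
\asymp T,& d=2,\\
\asymp T\ln T,& d\ge3.\end{cases}\label{phase}
\end{align}
Here $\kappa_\vartheta=4\Gamma(3/4)^2/\pi\approx1.912$. The number $\kappa_u$ is defined by Eq.~(\ref{kappa}) and satisfies $\kappa_\vartheta/\sqrt2\le\kappa_u\le\kappa_\vartheta$.
\end{theorem}

\section{Repulsion and confinement}

Two estimates carry the proof. Their derivations are given in Appendices~\ref{appB} and \ref{appC}, and the elementary bounds that they use are collected in Appendix~\ref{appA}.

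\subsection{Repulsion}

The first estimate states that an event which is not exponentially rare contains a configuration made of typical noise and a controlled displacement. The noise still explores a large disc around the displaced signal.

\begin{proposition}\label{rep}
Fix $0<\eps<1/2$ and $r>0$, and let $T\to\infty$ along any sequence. Suppose that $B\ge1$ and the integer $n$ satisfy $n\to\infty$, $n\le T^{1/2-\eps}$ and $nB=o(T)$. Put $\ell^2=(1-\eps)v\ln n$. Let $A,E,\Omega$ be events with
\[
\PP(A)\ge e^{-B},\qquad \PP(E)\le e^{-B}/2,\qquad \PP(\Omega)\ge3/4.
\]
For large $T$ there are configurations $\xi\in\Omega$ and $\xi'\in A\setminus E$ whose difference $\eta=\xi'-\xi$ has the following properties. First, $\|\eta\|^2\le CB$. Second, for all $t\in[0,T]$ outside a set of measure $o(T)$, every point of the disc $|z-Z_\eta(t)|\le\ell$ lies within distance $r$ of the path $\mu+Z_{\xi'}([0,T])$.
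\end{proposition}

Take $A$ to be the event defining $P_u^a$ or $P_\vartheta$. The choices $z=0$ and $z=Z_\eta(t)-i\ell$ show that, outside a set of times of measure $o(T)$,
\begin{equation}\label{height}
|Z_\eta(t)|>\ell\quad\text{(amplitude)},\qquad \im Z_\eta(t)\ge\ell-r\quad\text{(phase)}.
\end{equation}
Whenever $B=o(T)$, the choice $n=\lfloor\min(T^{1/4},\sqrt{T/B})\rfloor$ is allowed with $\eps=1/4$, and $\ell\to\infty$.

\subsection{Confinement}

We call independent centered complex variables $\zeta_x$ {\em admissible} if, uniformly in $x$ and $T$,
\begin{itemize}
\item[(a)] $\langle e^{c|\zeta_x|^2}\rangle\le C$;
\item[(b)] $\zeta_x$ has a density at least $ce^{-C|z|^2}$;
\item[(c)] the covariance matrix of $\zeta_x$ is at most $(1+o(1))\Sigma$.
\end{itemize}
Their laws may depend on $x$ and $T$. By Eq.~(\ref{density}), $\xi$ is admissible. Define
\begin{equation}
b_T=\sqrt T\quad(d=1),\qquad b_T=\ln T\quad(d=2),\qquad \ell_T=\sqrt{v\ln b_T}.
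\end{equation}

\begin{proposition}\label{conf}
Let $\zeta$ be admissible, $\|h\|\le T$, and $T$ large.

(i) In every dimension, for $T^{-d}\le\delta\le1/2$,
\[
\PP(\|Z_\zeta-Z_h\|_T\le\delta)\ge\exp[-C\|h\|^2-CT\ln(1/\delta)].
\]

(ii) Let $d=2$, or let $d=1$ and $h=0$. For each fixed $\eps>0$,
\[
\PP(\|Z_\zeta-Z_h\|_T\le(1+\eps)\ell_T)\ge\exp[-C_\eps\|h\|^2-T/b_T].
\]
\end{proposition}

\subsection{Persistence below the mean}

Equation~(\ref{below}) now follows. Proposition~\ref{conf}(i), with $h=0$ and a fixed $\delta<r-\mu$, gives $P_u^b\ge e^{-CT}$. Conversely, suppose that $P_u^b\ge e^{-B}$ with $B=o(T)$ along a sequence. Proposition~\ref{rep} then yields a path of diameter at least $2\ell-2r\to\infty$ inside a disc of radius $r$, which is impossible.

\section{One dimension}

For $f\in L^2(\mathbb R)$, let
\[
a_f(s)=\frac1{2\pi}\int e^{-isk^2}\hat f(k)\,dk
\]
be the continuum Schr\"odinger signal at the origin. By Plancherel's theorem in the variable $k^2$, the modes $|k|>R$ contribute at most $C\|f\|^2/R$ to $\int|a_f|^2ds$. Hence $f\mapsto a_f$ is continuous into $L^2_{\rm loc}$. Define, with infima over $f\in C_c^\infty(\mathbb R)$,
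\begin{equation}\label{kappa}
\kappa_u=\inf\{\|f\|^2:|a_f|\ge1\text{ on }[0,1]\},\qquad
\kappa_\vartheta=\inf\{\|f\|^2:\im a_f\ge1\text{ on }[0,1]\}.
\end{equation}
Appendix~\ref{appD} establishes the value and bounds stated in Theorem~\ref{main}. It also shows, for arbitrary $f_1,f_2\in L^2(\mathbb R)$, that
\begin{equation}\label{relax}
\begin{split}
|a_{f_1}|^2+|a_{f_2}|^2\ge1\text{ a.e. on }[0,1]&\ \Longrightarrow\ \|f_1\|^2+\|f_2\|^2\ge\kappa_u,\\
\im a_{f_1}\ge1\text{ a.e. on }[0,1]&\ \Longrightarrow\ \|f_1\|^2\ge\kappa_\vartheta.
\end{split}
\end{equation}
In this section $(P,\kappa)$ stands for either $(P_u^a,\kappa_u)$ or $(P_\vartheta,\kappa_\vartheta)$.

\subsection{Lower bound on the probability}

Take $f$ satisfying the relevant constraint in Eq.~(\ref{kappa}), and put $h_x=(1+2\eps)\ell_Tf(x/\sqrt T)$. Poisson summation gives
\[
\frac{Z_h(Ts)}{(1+2\eps)\ell_T}=\frac1{2\pi}\int e^{-isT[2-2\cos(k/\sqrt T)]}\hat f(k)\,dk\longrightarrow a_f(s),
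\]
uniformly on $[0,1]$. For large $T$, persistence therefore holds whenever $\|Z_{\xi-h}\|_T\le(1+\eps)\ell_T$.

By Eq.~(\ref{density}), the density of $\xi_x-h_x$ is at least
\[
c_\eps\exp[-(1+\eps)^2|h_x|^2/2\sigma_u^2]
\]
times the density of a fixed, sufficiently narrow, centered Gaussian. Let $\zeta_x$ have that Gaussian law on the $O(\sqrt T)$ sites where $h_x\ne0$, and the law of $\xi_x$ elsewhere. Then $\zeta$ is admissible, and Proposition~\ref{conf}(ii) yields
\[
-\ln P\le(1+\eps)^2\frac{\|h\|^2}{2\sigma_u^2}+O(\sqrt T).
\]
Here $\|h\|^2\sim(1+2\eps)^2\frac v2\|f\|^2\sqrt T\ln T$. Letting $\eps\to0$ and $\|f\|^2\to\kappa$ gives the claimed constant.

\subsection{Upper bound on the probability}

Suppose that $P\ge e^{-B}$ along a sequence, with $B=\Lambda\sqrt T\ln T$. We show that $\Lambda\ge\kappa v/4\sigma_u^2$.

Put $M=\sqrt T\ln\ln T$. Let $E$ be the event $\sum_{|x|\le M}|\xi_x|^2>2\sigma_u^2(1+\eps)B$. Since $M=o(B)$, Eq.~(\ref{density}) and Chernoff's bound give $\PP(E)=o(e^{-B})$. Let $\Omega$ be the event that this sum is at most $4v(2M+1)$. Proposition~\ref{rep}, with $n=\lfloor T^{1/2-\eps}\rfloor$, gives $\eta$ satisfying Eq.~(\ref{height}) and
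\begin{equation}\label{local}
\|\eta\|^2\le CB,\qquad \sum_{|x|\le M}|\eta_x|^2\le2\sigma_u^2(1+\eps+o(1))B.
\end{equation}

Both band edges can contribute to $Z_\eta$. With $\hat\eta(k)=\sum_x\eta_xe^{-ikx}$, define on $|k|\le\pi\sqrt T/2$
\[
\hat f_1^T(k)=\frac{\hat\eta(k/\sqrt T)}{\ell\sqrt T},\qquad
\hat f_2^T(k)=\frac{\hat\eta(\pi+k/\sqrt T)}{\ell\sqrt T},
\]
and set both to zero elsewhere. Their squared norms add up to $\|\eta\|^2/(\ell^2\sqrt T)$, which is bounded. We pass to a subsequence with weak limits $f_1,f_2$.

Test $\eta$ against $\varphi_1(x/\sqrt T)+(-1)^x\varphi_2(x/\sqrt T)$, with $\varphi_j\in C_c^\infty$. This vector is eventually supported in $|x|\le M$, and its squared norm is $\sim\sqrt T(\|\varphi_1\|^2+\|\varphi_2\|^2)$. The Cauchy--Schwarz inequality and Eq.~(\ref{local}) give
\begin{equation}\label{weak}
\|f_1\|^2+\|f_2\|^2\le\frac{4\sigma_u^2\Lambda}{v}\,\frac{1+\eps}{(1-\eps)(1-2\eps)}.
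\end{equation}

Next, in $L^2[0,1]$,
\begin{equation}\label{twoedge}
Z_\eta(Ts)/\ell-a_{f_1}(s)-e^{-4iTs}\,\overline{a_{\bar f_2}(s)}\longrightarrow0.
\end{equation}
Indeed, the modes $|k|\le R$ converge boundedly at each $s$. The other modes have squared norm $O(1/R)$ by Plancherel's theorem, because the rescaled group velocity is at least $c|k|$.

Integrate the squared modulus, or the imaginary part, of $Z_\eta(Ts)/\ell$ over any measurable subset of $[0,1]$. The oscillating terms from Eq.~(\ref{twoedge}) vanish by the Riemann--Lebesgue lemma. Equation~(\ref{height}) therefore implies $|a_{f_1}|^2+|a_{\bar f_2}|^2\ge1$ a.e. for the amplitude, and $\im a_{f_1}\ge1$ a.e. for the phase. By Eq.~(\ref{relax}), the left side of Eq.~(\ref{weak}) is at least $\kappa$. Letting $\eps\to0$ completes the proof.

\section{Higher dimensions}

\subsection{Amplitude in $d=2$: upper bound on the probability}

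In two dimensions $G(t)=e^{-4it}J_0(2t)^2$, and
\begin{equation}\label{vanhove}
\int_{-T}^TJ_0(2t)^2\,dt=\frac{\ln T}{\pi}+O(1).
\end{equation}
This is the van Hove singularity at $\omega=4$, seen over a time $T$.

Suppose that $P_u^a\ge e^{-B}$ along a sequence, with $B=\Lambda T\ln\ln T/\ln T$ and $\Lambda<\pi$. Fix $\eps<1/2$ with $(1-\eps)^6\pi>\Lambda$, and take $n=\lfloor(\ln T)^{1-\eps}\rfloor$. Then $\ell^2\sim(1-\eps)^2v\ln\ln T$.

Let $\mathcal A$ map $h$ to $Z_h\in L^2[\eps T,T]$. The operator $\mathcal A\mathcal A^*$ has kernel $G(t-s)$. Its trace is at most $T$, and its norm is at most $\pi^{-1}\ln T+O(1)$ by Eq.~(\ref{vanhove}) and Schur's test. Let $W$ be the span of its eigenfunctions with eigenvalue above $\delta\ln T$, where $\delta>0$ is fixed below. Then $\dim W\le T/(\delta\ln T)$, so the unit sphere of $W$ has an $\eps$-net of size $e^{o(B)}$.

For $w$ in this net, write the inner product $(w,Z_\xi)$ as $\sum_xg_x\xi_x$, where $g_x=\int\bar w(t)K_t(x)\,dt$. Equations~(\ref{bessel}) and (\ref{hankel}) give
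\[
\|g\|^2\le\frac{\ln T}\pi+O(1),\qquad \max_x|g_x|^2\le\frac{C\ln T}T,\qquad
\Big|\sum_xg_x^2\Big|=\Big|\iint\bar w(t)\bar w(s)G(t+s)\Big|\le C.
\]
Put $y=(1-\eps)^2\ell\sqrt T$ and $\lambda=2\pi y/(v\ln T)$. Then $\lambda\max|g_x|\to0$, so Eq.~(\ref{mgf}) applies to $\lambda g$:
\[
\PP\big(\re(w,Z_\xi)\ge y\big)\le\exp\Big[-(1-o(1))\frac{\pi y^2}{v\ln T}\Big].
\]
The union $E$ of these events over the net thus has probability $o(e^{-B})$.

Apply Proposition~\ref{rep} with this $E$ and with
\begin{equation}\label{Omega}
\Omega=\Big\{\int_0^T|Z_\xi|^2dt\le4vT\Big\}.
\end{equation}
By Eq.~(\ref{height}), the squared norm of $\mathcal A\eta$ is at least $(1-\eps-o(1))\ell^2T$. Its component orthogonal to $W$ has squared norm at most $C\delta B\ln T$, which is below $\eps^2\ell^2T$ for small $\delta$. The norm of $\mathcal A\xi$ is only $O(\sqrt T)$. Hence the projection of $\mathcal A\xi'$ onto $W$ has norm at least $(1-\eps)\ell\sqrt T$. This forces $\xi'\in E$, a contradiction.

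\subsection{Amplitude in $d=2$: lower bound on the probability}

Let $\Phi$ be real, smooth and compactly supported, with $\Phi\ge1$ on $[0,1]$. Put $\ell=(1+2\eps)\ell_T$ and
\[
h=\frac{\pi\ell}{\ln T}\int e^{-4is}\Phi(s/T)\,\overline{K_s}\,ds.
\]
Equation~(\ref{vanhove}) gives, for $|t|=O(T)$,
\begin{equation}\label{profile}
Z_h(t)=\ell e^{-4it}\,[\Phi(t/T)+O(1/\ln T)],\qquad
\|h\|^2=\frac{\pi\ell^2T}{\ln T}\,(\|\Phi\|^2+o(1)).
\end{equation}
For large $T$, the event $A'=\{\|Z_\xi-Z_h\|_T\le(1+\eps)\ell_T\}$ therefore implies persistence.

Complex conjugation of $h$ replaces $\Phi(s)$ by $\Phi(-s)$. So $\re h$ and $i\im h$ correspond to the even and odd parts of $\Phi$. Choose $\Phi$ close in $L^2$ to
\[
\mathbf 1_{[0,1]}+\frac{v_1-v_2}v\,\mathbf 1_{[-1,0)}.
\]
The even and odd parts of this function have squared norms $2v_1^2/v^2$ and $2v_2^2/v^2$. Consequently
\begin{equation}\label{cost}
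I(h):=\frac{\|\re h\|^2}{2v_1}+\frac{\|\im h\|^2}{2v_2}\le(1+\eps)\frac{\pi\ell^2T}{v\ln T}.
\end{equation}

Split $h=h^0+h^1$, where $h^0$ comes from $|s|\le\delta T$. Schur's test and Eq.~(\ref{bessel}) give
\[
\|h^0\|^2\le C\delta\frac{\ell^2T}{\ln T},\qquad \max_x|h^1_x|^2\le C_\delta\frac{\ell^2}{\ln T}\to0.
\]
Tilt the law of each $\xi_x$ exponentially so that its mean is $h^1_x$, and call the product measure $Q$. Viewed in $\mathbb R^2$, the tilt parameters are $\Sigma^{-1}h_x^1+O(|h_x^1|^2)$, hence uniformly small. Thus $\xi-h^1$ is admissible under $Q$, with constants independent of $\delta$. Proposition~\ref{conf}(ii) gives
\[
-\ln Q(A')\le C_\eps\|h^0\|^2+T/\ln T.
\]
Expanding the single-site cumulant function to second order yields
\[
\ln\big\langle(dQ/d\PP)^{1+\eps}\big\rangle=[\eps(1+\eps)+o(1)]\,I(h^1).
\]
H\"older's inequality then gives
\[
-\ln\PP(A')\le(1+\eps+o(1))I(h^1)-\frac{1+\eps}\eps\ln Q(A').
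\]
Divide by $T\ln\ln T/\ln T$ and let $T\to\infty$, then $\delta\to0$, then $\eps\to0$. By Eq.~(\ref{cost}) and $\ell_T^2=v\ln\ln T$, the upper limit is at most $\pi$. This proves Eq.~(\ref{above}) in $d=2$.

\subsection{Amplitude in $d\ge3$}

For an interval $U=[\omega_0,\omega_0+1/T]$ in the band, write $\rho(U)=\int_U\rho$ and put $h_U=\mathbf 1_U(H)\delta_0/\rho(U)$. Then
\begin{equation}\label{packet}
\|h_U\|^2=1/\rho(U),\qquad \re[e^{i\omega_0t}Z_{h_U}(t)]\ge\cos1>1/2\quad(0\le t\le T).
\end{equation}
Take $\omega_0=2d$, so that $\rho(U)\ge c/T$. Proposition~\ref{conf}(i), with $h=2(r+2)h_U$ and $\delta=1/2$, gives $P_u^a\ge e^{-CT}$.

For $d\ge3$ the function $G$ is integrable, so
\begin{equation}\label{bounded}
\int|Z_h|^2dt\le C\|h\|^2.
\end{equation}
If $P_u^a\ge e^{-B}$ with $B=o(T)$ along a sequence, Eqs.~(\ref{height}) and (\ref{bounded}) would give $\ell^2T/2\le CB$ with $\ell\to\infty$. This is impossible, so $P_u^a\le e^{-cT}$.

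\subsection{Phase in $d\ge2$}

For $U=[0,1/T]$ we have $\rho(U)\asymp T^{-d/2}$. Put $\delta=\frac12T^{(2-d)/4}$ and $h=4i\delta h_U$. By Eq.~(\ref{packet}), $\im Z_h>2\delta$ on $[0,T]$ and $\|h\|^2\le CT$. Proposition~\ref{conf}(i) gives both lower bounds on $P_\vartheta$.

For the upper bounds, fix a smooth $w\ge0$ supported in $[0,1]$, with $w\ge1$ on $[1/3,2/3]$. Put $S(h)=\int w(t/T)\im Z_h(t)\,dt$. The squared norm of this linear functional is
\begin{equation}\label{S}
T^2\int|\hat w(T\omega)|^2\rho(\omega)\,d\omega\le CT^{2-d/2}.
\end{equation}

Let $d=2$, and suppose that $P_\vartheta\ge e^{-B}$ with $B=o(T)$ along a sequence. Apply Proposition~\ref{rep} with $\Omega$ from Eq.~(\ref{Omega}). Then $\im Z_{\xi'}$ is positive on $[0,T]$ and exceeds $\ell/2$ outside a set of measure $o(T)$. Thus $S(\xi')\ge c\ell T$. But Eqs.~(\ref{Omega}) and (\ref{S}) give $S(\xi')=S(\xi)+S(\eta)=O(T)$, a contradiction.

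Let $d\ge3$. By Eq.~(\ref{S}) and the sub-Gaussian tails of $\xi_x$, $\PP(S(\xi)>T^{7/8})\le e^{-cT^{5/4}}$. For the unit intervals $[j,j+1]\subset[T/3,2T/3]$, put
\[
a_j=\int_j^{j+1}K_t\,dt,\qquad y_j=\im\sum_xa_j(x)\xi_x.
\]
Phase persistence and $S(\xi)\le T^{7/8}$ together imply $\sum_j|y_j|\le T^{7/8}$.

Use the decomposition (\ref{split}) for $\xi$, and condition on everything except $\gamma$. The vector $y$ is then Gaussian. Its covariance has bounded norm by Eq.~(\ref{bounded}), and its trace is a constant times $\sum_x\beta_x\sum_j|a_j(x)|^2$. The weights $\sum_j|a_j(x)|^2$ have total $\asymp T$, and each is at most $CT^{-1/2}$ by Eq.~(\ref{bessel}). By Hoeffding's inequality the trace is at least $cT$, except with probability $e^{-cT^{3/2}}$. In that case at least $c'T$ eigenvalues exceed a constant $c'>0$.

The set $\sum_j|y_j|\le T^{7/8}$ is covered by $C^T$ cubes of side $T^{-1/8}$, each contained in a ball of radius $T^{-1/8}\sqrt T$. Projecting onto the above eigenvectors bounds the probability of each ball by $(CT^{-1/8})^{c'T}$. Hence $P_\vartheta\le e^{-cT\ln T}$, and Theorem~\ref{main} is proved.

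\section{Summary and Outlook}

The three persistence probabilities probe different parts of the spectrum. The phase is controlled by the density of states at zero frequency, and its orders of decay are those suggested by the Gaussian theory. Amplitude persistence above a level is controlled by the largest density of states anywhere in the band. In $d=2$ the optimal strategy is a rotation at the van Hove frequency, with radius $\sqrt{v\ln\ln T}$. This radius has the form anticipated in Ref.~\cite{Muirhead} for a scalar Gaussian field with a logarithmic singularity. Amplitude persistence below a level cannot benefit from a large displacement, and is exponential even in $d=1$.

The non-Gaussian initial data are visible in the one-dimensional constants. The repulsion height is set by the total variance $v$, while the cost of reaching it is set by $\sigma_u^2$ alone. For $\sigma_u=\sigma_\vartheta\to0$, the phase constant tends to $\kappa_\vartheta/2$, the value given by the Gaussian formula of Ref.~\cite{Muirhead}.

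Our limits are taken on the infinite lattice at fixed noise strength, and we have not estimated the crossover times. The factor $\ln\ln T/\ln T$ varies slowly, so it is compatible with exponential fits over a limited range of times. We have not determined the constants in the entries marked $\asymp$, or a closed form for $\kappa_u$. The cases $\sigma_u=0$ and $\sigma_\vartheta=0$ are not covered.

\appendix

\section{The single-site distribution and the propagator}\label{appA}

The density of $(1+u)e^{i\vartheta}$ at $Re^{i\theta}$ is proportional to
\[
R^{-1}e^{-(R-1)^2/2\sigma_u^2}\,[\varpi(\theta)+e^{-2R/\sigma_u^2}\varpi(\theta+\pi)],
\]
where $\varpi$ is the wrapped normal density, which is smooth and positive. Hence the density $f_\xi$ of $\xi_x$ satisfies, for $0<\eps<1$,
\begin{equation}\label{density}
f_\xi(z)\ge c_\eps e^{-(1+\eps)|z|^2/2\sigma_u^2},\qquad
\big\langle e^{(1-\eps)|\xi_x|^2/2\sigma_u^2}\big\rangle<\infty.
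\end{equation}

The variable $\xi_x$ is also a Lipschitz image of $\gamma_x$. To see this, write $\gamma_x=\varrho e^{i\varphi}$ and let $R(\varrho)$ be the increasing map that gives $R$ the law of $|1+u|$. The hazard rate of that law is comparable to $1+R$. Therefore $\varrho\le C(1+R)$ and $R'\le C\varrho/(1+R)\le C$, with $R(0)=0$. Let $\theta(R,\varphi)$ be the conditional quantile map of the angle. The formula above gives $|\partial_\varphi\theta|\le C$ and $|\partial_R\theta|\le Ce^{-2R/\sigma_u^2}$. Thus $Re^{i\theta}$ is a Lipschitz function of $\gamma_x$.

If $\zeta$ satisfies (a) and (c), and $\max_x|g_x|\to0$, expansion of the cumulant functions gives
\begin{equation}\label{mgf}
\ln\Big\langle\exp\re\sum_xg_x\zeta_x\Big\rangle\le\Big(\frac v4+o(1)\Big)\|g\|^2+C\Big|\sum_xg_x^2\Big|.
\end{equation}
Here we used $\mathrm{Var}\,\re(z\xi_x)=\frac v2|z|^2+\frac{v_1-v_2}2\re z^2$.

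For integers $n\ge1$ and $s>0$ one has $|s^2-n^2+\frac14|^{1/4}|J_n(s)|<\sqrt{2/\pi}$ \cite{Krasikov} and $|J_n(s)|\le s^{-1/3}$ \cite{Landau}. Together with the asymptotics of $J_0$, they give
\[
J_n(s)^4\le\frac C{(s+n)(1+|s-n|)}\qquad(s\ge1,\ n\ge0).
\]
We also have $|J_n(2t)|\le\min(1,(e|t|/n)^n)$. Summation, integration and the Cauchy--Schwarz inequality yield, for $t\ge2$,
\begin{equation}\label{bessel}
\begin{gathered}
\max_x|K_t(x)|\le Ct^{-d/4},\qquad \sum_x|K_t(x)|^3\le Ct^{-1/2},\qquad \sup_s|K_s(x)|\le C|x|^{-1/4},\\
\int_{|s|\ge t}|K_s(x)|^2ds\le C\frac{\ln t}t\quad(d\ge2).
\end{gathered}
\end{equation}

Hankel's expansion reads
\[
e^{-2it}J_0(2t)=(4\pi t)^{-1/2}(e^{-i\pi/4}+e^{i\pi/4}e^{-4it})+O(t^{-3/2}).
\]
It implies Eq.~(\ref{vanhove}). For $t\ge1$ and $\tau\in\frac\pi2\mathbb N$ it also gives
\begin{equation}\label{hankel}
|G(t)|\le Ct^{-d/2},\qquad |G(t+\tau)-G(t)|\le C\tau t^{-3/2}.
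\end{equation}
Finally, $\rho$ is the $d$-fold convolution of $1/[\pi\sqrt{\omega(4-\omega)}]$. It is therefore lower semicontinuous and positive on $(0,4d)$, and $\int_0^\omega\rho\asymp\omega^{d/2}$ for $\omega\le1$.

\section{Proof of the repulsion estimate}\label{appB}

{\em Step 1: typical noise covers a disc.} We claim that there is a fixed $q\in\frac\pi2\mathbb N$ with the following property. Uniformly for $T/\ln T\le t\le T$, with probability tending to one, every $|z|\le\ell$ lies within $r/2$ of one of the points $X_j=\psi(0,t+jq)$, $0\le j<n$.

Fix a small $\delta>0$. The Toeplitz matrix $G((j-k)q)$ has symbol $\frac{2\pi}q\sum_l\rho((\theta+2\pi l)/q)$. Bounding $\rho$ below by a continuous function shows that this Riemann sum is at least $1-\delta$ for large $q$. The matrix $G(2t+(j+k)q)$ has norm $O(nt^{-1/2})=o(1)$. A Gaussian vector $Y$ with the mean and covariance of $X$ can thus be written
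\[
Y_j=\sqrt{(1-2\delta)v}\,\gamma_j+Y'_j,
\]
with $Y'$ independent of $\gamma$. The $Y_j'$ are Gaussian with bounded means and variances. By Markov's inequality, at least half of them satisfy $|Y'_j|\le\delta\ell$, except with probability $n^{-c}$. For each such $j$, the conditional probability that $|Y_j-z|\le r/16$ is at least $n^{-1+\eps/2}$, provided $\delta$ is small. Hence $Y$ misses this small disc with probability $O(n^{-c})$.

We transfer this bound by Lindeberg's replacement method with a smoothed minimum, as in Ref.~\cite{Chatterjee}. Put
\[
F(y)=\Big\{1+\sum_j\exp\Big[4\ln n\Big(\tfrac12-\sqrt{4|y_j-z|^2/r^2+\tfrac1{64}}\Big)\Big]\Big\}^{-1}.
\]
If all $|y_j-z|>3r/8$, then $F\ge1/2$. If some $|y_j-z|\le r/16$, then $F\le1/n$. The third derivative of $F$ in a direction $a$ is at most $C(\ln n)^3\max_j|a_j|^3$. Replace the $\xi_x$ one at a time by Gaussians with the same covariance. By Eq.~(\ref{bessel}),
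\[
|\langle F(X)\rangle-\langle F(Y)\rangle|\le C(\ln n)^3\sum_{j,x}|K_{t+jq}(x)|^3\le C(\ln n)^3nt^{-1/2}=O(n^{-c}).
\]
So $X$ misses the disc of radius $3r/8$ about $z$ with probability $O(n^{-c})$. A union bound over an $r/8$-net of $O(\ln n)$ points $z$ proves the claim.

By Markov's inequality, there is an event $\Omega'\subset\Omega$ of probability at least $1/2$ on which this covering property fails only for a set of times of measure $o(T)$.

{\em Step 2: displacements vary slowly along the progression.} Put $b=nq$. For every square-summable $\eta$,
\begin{equation}\label{osc}
\int_0^T\max_{0\le j<n}|Z_\eta(t+jq)-Z_\eta(t)|^2dt\le Cb\|\eta\|^2.
\end{equation}
Indeed, fix $t\in[0,b)$, choose any $j_l\in\{0,\ldots,n-1\}$, and put $a_l=K_{t+lb+j_lq}-K_{t+lb}$. Equation~(\ref{hankel}) gives $|(a_l,a_k)|\le C|l-k|^{-3/2}$ for $|l-k|\ge2$. The other Gram entries are at most $4$ in modulus. Schur's test bounds $\sum_l|\sum_xa_l(x)\eta_x|^2$ by $C\|\eta\|^2$. Choosing the maximizing $j_l$ and integrating over $t$ gives Eq.~(\ref{osc}).

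{\em Step 3: concentration.} Borell's inequality \cite{Borell} states that the Euclidean $s$-neighborhood of a set of standard Gaussian measure at least $1/2$ has measure at least $1-e^{-s^2/2}$, also in infinitely many variables. Since each $\xi_x$ is a Lipschitz image of $\gamma_x$, the $C\sqrt B$-neighborhood of $\Omega'$ has probability greater than $1-e^{-B}/2$. It therefore meets $A\setminus E$. This gives $\xi\in\Omega'$ and $\xi'\in A\setminus E$ with $\|\eta\|^2\le CB$.

By Eq.~(\ref{osc}), the oscillation of $Z_\eta$ along $t+jq$ exceeds $r/2$ only on a set of times of measure $O(nB)=o(T)$. Remove these times, the interval $[T-b,T]$, and the exceptional times from Step 1. At each remaining $t$, the points $\mu+Z_{\xi'}(t+jq)$ come within $r$ of every point of the required disc.

\section{Proof of the confinement estimate}\label{appC}

\subsection{A Gaussian component}

By (b), for every small $s_0$ there is $p\in(0,1/2)$ such that we may write
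\begin{equation}\label{split}
\zeta_x=(1-\beta_x)\zeta''_x+s_0\beta_x\gamma_x.
\end{equation}
All variables on the right are independent, and $\beta_x$ is Bernoulli with mean $p$. The $\zeta_x''$ are centered and satisfy (a). The value of $p$ may be decreased at will. Both $(1-\beta)\zeta''$ and $(1-p)\zeta''$ satisfy (a) and (c).

Condition on $\beta$ and $\zeta''$, and let $g$ be supported on $\{x:\beta_x=1\}$. The Cameron--Martin formula, symmetry and Anderson's inequality give
\begin{equation}\label{CM}
\PP(\|Z_{s_0\beta\gamma-g}\|_T\le a\mid\beta,\zeta'')\ge e^{-\|g\|^2/s_0^2}\,\PP(s_0\|Z_\gamma\|_T\le a).
\end{equation}
Our task is to find a small $g$ that corrects the non-Gaussian part of $\zeta$.

The Gaussian correlation inequality \cite{Royen} states that symmetric convex events are positively correlated under a centered Gaussian measure. Apply it to unit time intervals. For a smooth $0\le\phi\le1$ and $v_\phi=\int\phi^2\rho$, it gives
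\begin{equation}\label{sidak}
-\ln\PP(\|Z_{\phi(H)\gamma}\|_T\le a)\le CTe^{-ca^2/v_\phi}\qquad(a^2\ge v_\phi).
\end{equation}
The constants are independent of $\phi$, because the process is stationary and its derivative has variance at most $(4d)^2v_\phi$.

Put $N=\lceil30dT\rceil$, and let $\Pi$ project onto the span $V$ of $H^j\delta_0$, $0\le j\le N$. Taylor expansion shows that $(1-\Pi)K_t$ and its time derivative have norm at most $Ce^{-N}$ for $t\le T$. Therefore
\begin{equation}\label{tail}
\|Z_{(1-\Pi)y}\|_T\le e^{-T}
\end{equation}
whenever $\|y\|\le CT$. The same bound holds with probability tending to one if $y$ has independent centered coordinates of bounded variance.

The space $V$ has real dimension at most $2N+2$. Shrinking a symmetric set in $V$ by a factor $a<1$ reduces its Gaussian measure by at most the factor $a^{2N+2}$. With Eqs.~(\ref{sidak}) and (\ref{tail}), this gives
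\begin{equation}\label{small}
-\ln\PP(s_0\|Z_\gamma\|_T\le\delta/2)\le CT\ln(1/\delta),\qquad T^{-d}\le\delta\le1/2.
\end{equation}

\subsection{Controlling the signal from the Gaussian sites}

We claim that, after conditioning on $\beta_x=1$ for $x$ in a deterministic set $D$,
\begin{equation}\label{control}
\Pi\beta\Pi\ge\tfrac p2\Pi
\end{equation}
holds with probability tending to one. Here $|D|=O(T)$ in $d=1$ and $|D|=O(\sqrt T)$ in $d\ge2$. In $d=1$ we take $D=[-N,N]$, which supports all of $V$.

For $d\ge2$, write $K_t(x)=\int e^{-i\omega t}\rho_x(\omega)\,d\omega$. The Fourier representation of $H$ shows that $|\rho_x|\le\rho$. Every element of $V$ has the form $\phi(H)\delta_0$, with squared norm $\int|\phi|^2\rho$ and value $\int\phi\rho_x$ at $x$. Hence, for large $|x|$,
\[
\|\Pi\delta_x\|^2\le\int\frac{|\rho_x|^2}\rho\le\int|\rho_x|\le C\Big(\int|K_t(x)|^2dt\Big)^{1/2}\le C\Big(\frac{\ln|x|}{|x|}\Big)^{1/2}.
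\]
The last step uses Eq.~(\ref{bessel}) for $|t|\ge c|x|$, and the exponential smallness of $K_t(x)$ at earlier times.

Take $D=\{|x|\le T^{1/2d}\}$. Then $\Pi\beta\Pi$ is a deterministic nonnegative matrix plus a sum of independent nonnegative matrices of norm at most $T^{-c}$. Its mean is at least $p\Pi$. The matrix Chernoff bound \cite{Tropp} states that a sum of independent nonnegative $L\times L$ matrices, each of norm at most $R$ and with total mean at least $p$, has an eigenvalue below $p/2$ with probability at most $Le^{-p/8R}$. Splitting the deterministic part into small pieces proves Eq.~(\ref{control}).

On this event, for each $y\in V$ the vector $g=\beta(\Pi\beta\Pi)^{-1}y$ satisfies
\begin{equation}\label{lift}
\Pi g=y,\qquad \|g\|^2\le(2/p)\|y\|^2.
\end{equation}

To prove part (i), put $\zeta'=(1-\beta)\zeta''$ and $y=\Pi(h-\zeta')$. With probability at least $3/4$, $\|\Pi\zeta'\|^2\le CT$. Equations~(\ref{tail}) and (\ref{lift}) then give $\|Z_{\zeta'+g-h}\|_T=O(e^{-T})$ and $\|g\|^2\le C(\|h\|^2+T)$. Now use Eqs.~(\ref{CM}) and (\ref{small}), and pay the factor $p^{|D|}$ for the conditioning.

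\subsection{Removing the high peaks}

For part (ii) we need a cheaper correction. Let $d\le2$, let $\chi_x$ be independent centered variables satisfying (a) and (c), and fix $\eps>0$. We claim that for some $c_0\in(0,1/8)$, with probability tending to one, there is an $h'$ with
\begin{equation}\label{clip}
\|Z_\chi-Z_{h'}\|_T\le(1+\eps)\ell_T,\qquad \|h'\|^2\le Tb_T^{-1-c_0}.
\end{equation}
Choose a smooth $0\le\phi\le1$, supported in $[2\delta,4d-2\delta]$ and equal to one on $[3\delta,4d-3\delta]$. We correct $(1-\phi(H))\chi$ and $\phi(H)\chi$ separately.

{\em Band edges.} Let $\Delta(y)$ be the Euclidean distance from $y$ to the symmetric convex set
\[
\mathcal C=\{y:\|Z_{(1-\phi(H))y}\|_T\le\eps\ell_T/2\}.
\]
The function $\Delta$ is convex and $1$-Lipschitz. A centered real sub-Gaussian variable $X$ is dominated in convex order by a Gaussian $Y$ of sufficiently large variance, since $\langle(X-a)_+\rangle\le\langle(Y-a)_+\rangle$ for all $a$. Apply this coordinate by coordinate to $2\re\chi$ and $2\im\chi$, first on finitely many sites and then in the limit. Convexity gives $\langle\Delta(\chi)\rangle\le\langle\Delta(C_1\gamma)\rangle$ for a constant $C_1$. Gaussian concentration and Eq.~(\ref{sidak}) give
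\[
\langle\Delta(C_1\gamma)\rangle^2\le-C\ln\PP(C_1\gamma\in\mathcal C)\le CTb_T^{-2},
\]
provided $\delta$, and hence $v_{1-\phi}$, is small. By Markov's inequality, the edge part can be reduced to height $\eps\ell_T/2$ by a correction of squared norm $o(Tb_T^{-1-c_0})$.

{\em Interior of the band.} Put $Y=Z_{\phi(H)\chi}$, $M_j=\max_{[j,j+1]}|Y|$ and $\ell'=(1+\eps/2)\ell_T$. The coefficient vector $a_t=\phi(H)K_t$ has norm at most one. Since $\phi(H)$ has a summable kernel, $\max_x|a_t(x)|\le Ct^{-1/4}$. Also, $\sum_xa_t(x)^2=\int\phi^2e^{-2i\omega t}\rho\to0$ as $t\to\infty$. Equation~(\ref{mgf}) therefore gives, for $t\ge T^{1/4}$ and $a\asymp\ell_T$,
\[
\PP(\re[e^{i\theta}Y(t)]>a)\le e^{-(1-o(1))a^2/v}.
\]
Use this on a fixed fine grid of angles and times. The variation of $Y$ over a time interval of length $\tau$ is sub-Gaussian on the scale $C\tau$, so it is negligible for a fine grid. For a small $c_0>0$ we obtain
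\begin{equation}\label{peaks}
\PP(M_j>\ell')\le b_T^{-1-3c_0}\qquad(T^{1/4}\le j\le T).
\end{equation}

Let $w\ge0$ be a Schwartz function of integral one with spectrum in $[-\delta,\delta]$. Let $U$ be the union of the intervals $U_j=[j-M_j,j+1+M_j]$ over those $0\le j\le T$ for which $M_j>\ell'$. Put $\Theta=w*\mathbf 1_U$. Then $0\le\Theta\le1$, and $1-\Theta\le C/M_j$ on $[j,j+1]$ for each such $j$. Consequently $\|Y-\Theta Y\|_T\le\ell'$ for large $T$.

The function $\Theta Y$ is square integrable and has spectrum in $[\delta,4d-\delta]$, where $\rho$ is bounded below. It thus equals $Z_{h''}$ for some $h''$ with
\[
\|h''\|^2\le C\int|\Theta Y|^2\le C\sum_j\mathbf 1_{M_j>\ell'}\int(w*\mathbf 1_{U_j})|Y|^2.
\]
Each integral on the right has uniformly bounded moments of every order, because $w*\mathbf 1_{U_j}(t)\le C(1+M_j)^3(1+|t-j|)^{-2}$. H\"older's inequality and Eq.~(\ref{peaks}) give
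\[
\langle\|h''\|^2\rangle\le CT^{1/4}+CTb_T^{-1-2c_0}.
\]
Markov's inequality and addition of the two corrections prove Eq.~(\ref{clip}).

\subsection{Completion of part (ii)}

Choose $s_0$ so small that Eq.~(\ref{sidak}) gives $\PP(s_0\|Z_\gamma\|_T\le\eps\ell_T)\ge\exp(-CTb_T^{-2})$. We prove the estimate with $3\eps$ in place of $\eps$.

In $d=2$, condition on $\beta=1$ on $D$, and apply Eq.~(\ref{clip}) to $\chi=(1-\beta)\zeta''$. Use Eq.~(\ref{lift}) with $y=\Pi(h-h')$. This gives $\|Z_{\chi+g-h}\|_T\le(1+\eps)\ell_T+1$ and $\|g\|^2\le C\|h\|^2+o(T/b_T)$. Equation~(\ref{CM}) finishes the proof.

In $d=1$, conditioning on all of $D$ would cost too much, so we choose the Gaussian sites differently. Take $p=T^{-c_0/8}$ and apply Eq.~(\ref{clip}) to $\chi=(1-p)\zeta''$. Then $h'$ is independent of $\beta$, and $\|h'\|^2\le T^{1/2-c_0/2}$. With probability tending to one, $|\zeta''_x|\le\ln(T+|x|)$ for all $x$. The sites $|x|>N$ then contribute $o(1)$ to every signal below, and we discard them.

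Given $\zeta''$, put
\[
D'=\{x:|x|\le T^{1/4}\text{ or }|h'_x|>p\},
\]
so that $|D'|\le CT^{1/2-c_0/4}$. Condition on $\beta=1$ on $D'$. Define $g=\chi-h'$ on $D'$ and $g=-\beta h'/p$ elsewhere. Then $\|g\|^2\le CT^{1/2-c_0/4}\ln^2T$. The residual
\[
(1-\beta)\zeta''+g-(\chi-h')
\]
vanishes on $D'$, and equals $(p-\beta_x)(\zeta''_x+h'_x/p)$ elsewhere.

At each time, the signal of the residual is a sum of independent centered terms. Their total variance is at most $Cp\ln^2T$, and each is at most $CT^{-1/16}\ln T$ by Eq.~(\ref{bessel}). The time derivative of this signal is at most $C\sqrt T\ln T$. Bernstein's inequality on a grid of mesh $T^{-2}$ shows that the signal is bounded by one on $[0,T]$, with probability tending to one. Equation~(\ref{CM}) now applies. The total cost, including $|D'|\ln(1/p)$, is $o(\sqrt T)$.

\section{The one-dimensional constants}\label{appD}

We use three elementary facts. Time translation of $a_f$ preserves $\|f\|$. Stretching time by a factor $\lambda$ multiplies $\|f\|^2$ by $\sqrt\lambda$. Finally, $\sup|a_f|\le C\|f\|_{H^1}$, so $C_c^\infty$ may be replaced by $H^1$ in Eq.~(\ref{kappa}).

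{\em Phase.} The evaluation functionals $f\mapsto a_f(s)$ have Gram kernel $[4\pi i(s-s')]^{-1/2}$, whose real part is $(8\pi|s-s'|)^{-1/2}$. We use the classical Riesz identity \cite{Landkof}
\[
\int_0^1|s-s'|^{-1/2}[s'(1-s')]^{-1/4}ds'=\pi\sqrt2\qquad(0\le s\le1).
\]
Let $\nu$ be the probability measure proportional to $[s(1-s)]^{-1/4}ds$. Its normalizing constant is $2\Gamma(3/4)^2/\sqrt\pi$, so its potential on $[0,1]$ is
\[
\int(8\pi|s-s'|)^{-1/2}\nu(ds')=\frac\pi{4\Gamma(3/4)^2}=:\mathcal E.
\]
The functional $f\mapsto\int\im a_f\,d\nu$ therefore has squared norm $\mathcal E$. Hence $\im a_f\ge1$ a.e. implies $\|f\|^2\ge1/\mathcal E$. The vector representing this functional, divided by $\mathcal E$, has squared norm $1/\mathcal E$ and satisfies $\im a_f=1$ on $[0,1]$. Stretching time slightly and mollifying in time places it in $H^1$ at an arbitrarily small extra cost. This proves $\kappa_\vartheta=1/\mathcal E$ and the second line of Eq.~(\ref{relax}).

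Clearly $\kappa_u\le\kappa_\vartheta$. Schur's test with the modulus of the Gram kernel gives $\int|a_f|^2d\nu\le\sqrt2\,\mathcal E\|f\|^2$. Thus $\kappa_u\ge\kappa_\vartheta/\sqrt2$.

{\em Amplitude.} We prove the first line of Eq.~(\ref{relax}) with the minimum-phase argument from signal processing \cite{Robinson}. Write $a_f(s)=\int_0^\infty e^{-i\omega s}\alpha(\omega)\,d\omega$. The substitution $\omega=k^2$ gives
\begin{equation}\label{hardy}
\|f\|^2\ge2\pi\int_0^\infty\sqrt\omega\,|\alpha(\omega)|^2d\omega,
\end{equation}
with equality for even $f$.

Suppose that $|a_{f_1}|^2+|a_{f_2}|^2\ge1$ a.e. on $[0,1]$. Stretch time slightly, and average the left side over a short interval of translations. The average is at least one everywhere on $[0,1]$, and depends continuously, in the uniform norm, on $f_1,f_2\in L^2$. Approximate $\hat f_1,\hat f_2$ in $C_c^\infty(\mathbb R\setminus\{0\})$, and then replace the average by a Riemann sum. For each $\eps>0$ we obtain finitely many functions $g_j$ whose signals $a_j$ are Schwartz functions with bounded spectrum, and
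\[
\sum_j|a_j|^2\ge1-\eps\ \text{ on }[0,1],\qquad \sum_j\|g_j\|^2\le(1+\eps)(\|f_1\|^2+\|f_2\|^2).
\]

The $a_j$ belong to the Hardy space of the lower half-plane. Let $a$ be the outer function with $|a|^2=\sum_j|a_j|^2$ on the real line. Then the functions $\theta_j=a_j/a$ are bounded and analytic, with $\sum_j|\theta_j|^2=1$ on that line. Let $Q_\omega$ project onto the frequencies below $\omega$. Multiplication by $\theta_j$ cannot lower frequencies, so $Q_\omega a_j=Q_\omega(\theta_jQ_\omega a)$. It follows that
\[
\sum_j\|Q_\omega a_j\|^2\le\|Q_\omega a\|^2.
\]
The total $L^2$ norms agree. Hence, for every $\omega$, the energy of $a$ above $\omega$ is at most the combined energy of the $a_j$ above $\omega$.

In particular $a$ has bounded spectrum. Integrating this comparison against $d\sqrt\omega$ and using Eq.~(\ref{hardy}) shows that $a=a_f$ for an even $f\in H^1$ with $\|f\|^2\le\sum_j\|g_j\|^2$. Since $|a_f|^2\ge1-\eps$ on $[0,1]$, letting $\eps\to0$ proves Eq.~(\ref{relax}).

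\begin{thebibliography}{99}
\bibitem{Bray} A. J. Bray, S. N. Majumdar, and G. Schehr, Adv. Phys. {\bf 62}, 225 (2013).
\bibitem{Majumdar} S. N. Majumdar, C. Sire, A. J. Bray, and S. J. Cornell, Phys. Rev. Lett. {\bf 77}, 2867 (1996); B. Derrida, V. Hakim, and R. Zeitak, {\em ibid.} {\bf 77}, 2871 (1996).
\bibitem{Ma} C. Ma, O. Malik, and G. Korniss, {\em Fluctuations and persistence in quantum diffusion on regular lattices}, arXiv:2402.06022.
\bibitem{Newell} G. F. Newell and M. Rosenblatt, Ann. Math. Stat. {\bf 33}, 1306 (1962).
\bibitem{Dembo} A. Dembo and S. Mukherjee, {\em Persistence of Gaussian processes: non-summable correlations}, arXiv:1508.06659.
\bibitem{FFN} N. Feldheim, O. Feldheim, and S. Nitzan, {\em Persistence of Gaussian stationary processes: a spectral perspective}, arXiv:1709.00204.
\bibitem{FFM} N. Feldheim, O. Feldheim, and S. Mukherjee, {\em Persistence and ball exponents for Gaussian stationary processes}, arXiv:2112.04820.
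\bibitem{Muirhead} N. Feldheim, O. Feldheim, and S. Muirhead, {\em Persistence and entropic repulsion of stationary Gaussian fields with spectral singularity at the origin}, arXiv:2605.20587.
\bibitem{BDZ} E. Bolthausen, J.-D. Deuschel, and O. Zeitouni, Commun. Math. Phys. {\bf 170}, 417 (1995).
\bibitem{KS} A. Korzhenkova and A. Sep\'ulveda, {\em Vector-valued Gaussian free field conditioned to avoid a ball}, arXiv:2509.21538.
\bibitem{Pei} Y. R. Pei, {\em Macroscopic freezing of a vector Gaussian free field conditioned to avoid a ball}, arXiv:2609.30330.
\bibitem{Krasikov} I. Krasikov, LMS J. Comput. Math. {\bf 17}, 209 (2014); arXiv:1107.2007.
\bibitem{Landau} L. J. Landau, J. London Math. Soc. {\bf 61}, 197 (2000).
\bibitem{Chatterjee} S. Chatterjee, {\em A simple invariance theorem}, arXiv:math/0508213.
\bibitem{Borell} C. Borell, Invent. Math. {\bf 30}, 207 (1975).
\bibitem{Royen} T. Royen, Far East J. Theor. Stat. {\bf 48}, 139 (2014).
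\bibitem{Tropp} J. A. Tropp, Found. Comput. Math. {\bf 12}, 389 (2012).
\bibitem{Landkof} N. S. Landkof, {\em Foundations of Modern Potential Theory} (Springer, 1972).
\bibitem{Robinson} E. A. Robinson, {\em Random Wavelets and Cybernetic Systems} (Griffin, 1962).
\end{thebibliography}

\end{document}
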